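\documentclass[reqno,oneside,12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}
\usepackage[width=14cm,centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\K}{\mathcal{K}}

\title[On images of iterated differential polynomial rings]
{On homomorphic images of iterated differential polynomial rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that no homomorphic image of an iterated differential polynomial ring $R[X_1;\delta_1]\cdots[X_n;\delta_n]$ over a locally nilpotent ring $R$ has a non-zero finitely generated idempotent ideal. In particular, such an image is not simple and has no non-zero idempotents. The last assertion settles a question of Jin and Shin. We also prove that $R[X;\delta]$ is Brown--McCoy radical for every nil ring $R$, in any characteristic.
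\end{abstract}
\maketitle

\section{Introduction}

Rings in this paper are associative and need not have an identity. If $\delta$ is a derivation of a ring $R$, the differential polynomial ring $R[X;\delta]$ consists of the polynomials $\sum r_iX^i$ over $R$, multiplied according to the rule $Xr=rX+\delta(r)$. An \emph{iterated differential polynomial ring} over $R$ is a ring $R[X_1;\delta_1]\cdots[X_n;\delta_n]$, where each $\delta_i$ is an arbitrary derivation of $R[X_1;\delta_1]\cdots[X_{i-1};\delta_{i-1}]$.

Suppose that $R$ is locally nilpotent. By an example of Smoktunowicz and Ziembowski \cite{SZ}, the ring $R[X;\delta]$ can fail to be Jacobson radical. Answering a question from \cite{GSZ}, Chebotar \cite[Theorem 1]{C} proved that it is always Behrens radical, that is, its homomorphic images have no non-zero idempotents. Chen, Hagan and Wang \cite{CHW} extended this to several commuting variables and to certain rings $R[X_1;\delta_1][X_2;\delta_2]$. The most general result of this kind known to us is due to Jin and Shin \cite[Theorem 4]{JS}. It covers the iterated rings in which every $\delta_i$ extends to $R^{\#}[X_1;\delta_1]\cdots[X_{i-1};\delta_{i-1}]$ so that $\delta_i(R)\subseteq R$ and $\delta_i(X_j)\in R^{\#}$ for $j<i$. Here $R^{\#}=\mathbb{Z}\oplus R$ is the ring obtained by adjoining an identity.

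Jin and Shin asked \cite[Question 5]{JS} whether every iterated differential polynomial ring over a locally nilpotent ring is Behrens radical. We answer this in the affirmative, with a conclusion that is stronger than Chebotar's already for one variable. Ideals are two-sided, and an ideal $I$ is \emph{idempotent} if $I^2=I$.

\begin{theorem}\label{T1}
Let $A=R[X_1;\delta_1]\cdots[X_n;\delta_n]$ be any iterated differential polynomial ring over a locally nilpotent ring $R$. Then no homomorphic image of $A$ has a non-zero idempotent ideal which is finitely generated as an ideal. In particular, no homomorphic image of $A$ contains a non-zero idempotent or a simple subring.
\end{theorem}

As usual, simple rings are required to have non-zero multiplication. The heart of a subdirectly irreducible ring is a principal ideal, so $A$ has no subdirectly irreducible image with idempotent heart. In the terminology of radical theory \cite{GW}, $A$ is \emph{antisimple}. Forerunners of this statement are the classical fact that a simple ring is not locally nilpotent, and its extension to differentiably simple rings by Posner \cite{P}.

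Finite generation is needed in Theorem~\ref{T1}, since there are non-zero commutative nil rings with $R^2=R$. The theorem also fails for nil rings: $R[X]$ maps onto $R$, and simple nil rings exist \cite{S}. Such rings show, moreover, that being antisimple is strictly stronger than being Behrens radical.

For a nil ring $R$, Puczy\l owski and Smoktunowicz \cite{PS} proved that $R[X]$ is Brown--McCoy radical, that is, it has no non-zero homomorphic image with an identity. Beidar, Fong and Puczy\l owski \cite{BFP} proved that $R[X]$ is even Behrens radical. Chebotar and Ke \cite{CK} showed that $R[X;\delta]$ is Brown--McCoy radical when $R$ is a nil algebra over a field of characteristic $0$. Our second theorem removes their restriction on the characteristic. In prime characteristic it also weakens the hypothesis of \cite[Theorem 1]{C}.

\begin{theorem}\label{T2}
Let $R$ be a nil ring with a derivation $\delta$.
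\begin{enumerate}[\rm(a)]
\item The ring $R[X;\delta]$ is Brown--McCoy radical.
\item If $pR=0$ for a prime $p$ and all matrix rings $M_k(R)$ are nil, then $R[X;\delta]$ is Behrens radical.
\end{enumerate}
\end{theorem}

Matrix rings over a nil algebra over an uncountable field are nil \cite{A}, so (b) applies to all such algebras of characteristic $p$. We do not know whether $R[X;\delta]$ is Behrens radical for every nil ring $R$.

\section{Results}

To prove Theorem~\ref{T1} we introduce a class of rings, defined by means of bimodules, which contains the locally nilpotent rings and is closed under forming differential polynomial rings.

We write $[a,b]=ab-ba$. A product of sets denotes the additive group generated by the products of their elements. The letter $T$ always stands for a ring with identity, acting unitally on the left. Let $A$ be a ring and $M$ a $(T,A)$-bimodule. We call $M$ \emph{finitely generated} if $M=TFA^{\#}$ for a finite set $F\subseteq M$, and \emph{simple} if $MA\ne0$ and the only subbimodules of $M$ are $0$ and $M$. If $M$ is simple, then $MA=M$, and $mA\ne0$ for every non-zero $m\in M$, because $\{m\in M: mA=0\}$ is a proper subbimodule.

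We say that $a\in A$ has \emph{finite rank} on $M$ if $Ma$ is contained in a finitely generated $T$-submodule of $M$. Let $\K$ be the class of all rings $A$ with the following property:
\begin{quote}
for every $T$ and every simple $(T,A)$-bimodule $M$, each element $a\in A$ of finite rank on $M$ satisfies $Ma=0$.
\end{quote}

Two standard facts about bimodules will be useful.

\begin{rem}\label{R1}
A non-zero finitely generated $(T,A)$-bimodule $M$ with $MA=M$ has a simple homomorphic image.
\end{rem}

\begin{proof}
By Zorn's lemma $M$ has a maximal proper subbimodule. The quotient $N$ satisfies $NA=N\neq0$.
\end{proof}

\begin{rem}\label{R2}
Let $A$ be an ideal of a ring $C$ with identity.
\begin{enumerate}[(a)]
\item The action of $A$ on a simple $(T,A)$-bimodule $M$ extends to $C$, making $M$ a simple $(T,C)$-bimodule.
\item A simple $(T,C)$-bimodule $N$ with $NA\ne0$ is simple as a $(T,A)$-bimodule.
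\end{enumerate}
\end{rem}

\begin{proof}
(a) We have $M=MA$. For $m_i\in M$, $a_i\in A$ and $c\in C$ put $(\sum m_ia_i)c=\sum m_i(a_ic)$. If $\sum m_ia_i=0$, then
$$
\Big(\sum m_i(a_ic)\Big)a=\Big(\sum m_ia_i\Big)(ca)=0\qquad\text{for all } a\in A,
$$
and so $\sum m_i(a_ic)=0$. Thus the action is well defined. The bimodule axioms and simplicity are immediate.

(b) The set $\{v\in N: vA=0\}$ is a proper $(T,C)$-subbimodule, so it is zero. Hence every non-zero $(T,A)$-subbimodule $N'$ contains the non-zero $(T,C)$-subbimodule $N'A$, which must be $N$.
\end{proof}

Our first lemma relates $\K$ to the hypothesis and the conclusion of Theorem~\ref{T1}. Part (a) is the familiar argument showing that a simple ring is not locally nilpotent.

\begin{lemma}\label{L1}
{\rm(a)} Every locally nilpotent ring belongs to $\K$.

{\rm(b)} If $A\in\K$, then no homomorphic image of $A$ has a non-zero finitely generated idempotent ideal.
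\end{lemma}

\begin{proof}
(a) We show that a locally nilpotent ring $R$ has no simple $(T,R)$-bimodules at all. Suppose that $M$ is one, and let $0\ne m\in M$. Then $TmR=M$, so $m\in TmS$ for a finite set $S\subseteq R$. It follows that $m\in TmS^k$ for all $k\ge1$, and therefore $m=0$, a contradiction.

(b) Let $\bar A$ be a homomorphic image of $A$ and put $T=\bar A^{\#}$. Suppose that $I=Tf_1T+\dots+Tf_kT$ is a non-zero idempotent ideal of $\bar A$. Then $I$ is a finitely generated $(T,\bar A)$-bimodule with $I\bar A=I$, so it has a simple image $M$ by Remark~\ref{R1}. From $I^2=I$ we get $MI=M$, and hence $Mf_i\ne0$ for some $i$. Since $If_i\subseteq Tf_i\subseteq I$, the set $Mf_i$ lies in the $T$-submodule generated by the image of $f_i$ in $M$. Viewing $M$ as a simple $(T,A)$-bimodule and taking a preimage of $f_i$ in $A$, we see that $A\notin\K$.
\end{proof}

The induction step costs no more in the following generality. Let $C\subseteq D$ be rings with the same identity. Following \cite{MR}, we call $D$ an \emph{almost centralizing extension} of $C$ if it is generated by $C$ and finitely many elements $x_1,\dots,x_r$ such that, for all $i$ and $j$,
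$$
[x_i,C]\subseteq C\qquad\text{and}\qquad [x_i,x_j]\in C+x_1C+\dots+x_rC.
$$
The basic example is $D=C[X;\delta]$, with $r=1$.

Let $D_k$ be the sum of the sets $wC$, where $w$ runs over the words in $x_1,\dots,x_r$ of length $|w|\le k$. Thus $D_0=C$, and we put $D_{-1}=0$. Induction on $|w|$ gives
\begin{equation}\label{E1}
cw-wc\in D_{|w|-1}\qquad (c\in C).
\end{equation}
Hence each $D_k$ is a $C$-bimodule, and for $k,l\ge0$ we have $D_kD_l=D_{k+l}$ and $D_{k+1}=D_k+\sum_i D_kx_i$. In particular $D=\bigcup_k D_k$. Since $[C,x_i]\subseteq C$ and $[x_j,x_i]\in D_1$, the Leibniz rule gives
\begin{equation}\label{E2}
[D_k,x_i]\subseteq D_k.
\end{equation}

The next lemma is the heart of the proof. As in \cite{C}, we use iterated commutators of one element, whose degrees stay bounded by \eqref{E2}. Counting how derivatives are distributed among the factors of a product is also the method of \cite[Section 2]{GSZ}.

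\begin{lemma}\label{L2}
Let $D$ be an almost centralizing extension of $C$ and let $M$ be a simple $(T,D)$-bimodule. Suppose that some $f\in D$ has finite rank on $M$ and $Mf\ne0$. Then $M$ is finitely generated as a $(T,C)$-bimodule.
\end{lemma}

\begin{proof}
Choose $d$ with $f\in D_d$ and a finite set $F\subseteq M$ with $Mf\subseteq TF$. Put $M_k=MfD_k$. These $(T,C)$-subbimodules form an ascending chain whose union is $MfD=M$. Define
$$
E_0=CfC,\qquad E_{k+1}=E_k+\sum_{i=1}^r[E_k,x_i].
$$
By induction and the Leibniz rule every $E_k$ is a $C$-bimodule, and by \eqref{E2} we have $E_k\subseteq D_d$ for all $k$. The identity $m[e,x_i]=(me)x_i-(mx_i)e$ shows that $ME_{k+1}=ME_k+\sum_i ME_kx_i$. As $ME_0=M_0$, we obtain
$$
ME_k=M_k\qquad\text{for all } k\ge0.
$$
Thus $E=\bigcup_kE_k$ satisfies $M=ME=MEE$, and we may fix $s\ge 0$ such that $F\subseteq ME_sE_s$.

Consider the ascending chain of $(T,C)$-subbimodules
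$$
P_k=\sum_{\substack{i+j=k\\ i,j\ge0}}ME_{s+i}E_{s+j}.
$$
The identity
$$
(mee')x_l=(mx_l)ee'+m[e,x_l]e'+me[e',x_l]
$$
shows that $P_kx_l\subseteq P_{k+1}$ for $l=1,\dots,r$. Since $Mf\subseteq TF\subseteq P_0$, it follows that $M_k\subseteq P_0D_k\subseteq P_k$.

Each summand of $P_k$ can be estimated in two ways:
$$
ME_{s+i}E_{s+j}\subseteq ME_{s+j}=M_{s+j},\qquad
ME_{s+i}E_{s+j}\subseteq M_{s+i}D_d=M_{s+i+d}.
$$
One of $i,j$ is at most $\lfloor k/2\rfloor$, so
$$
M_k\subseteq M_{s+d+\lfloor k/2\rfloor}\qquad\text{for all } k\ge0.
$$
The index on the right is smaller than $k$ whenever $k>2(s+d)$. Therefore
$$
M=M_{2(s+d)}\subseteq\sum_{|w|\le 2(s+d)}TFwC,
$$
and the lemma follows because there are only finitely many such words $w$.
\end{proof}

We also have to produce an element of finite rank in $C$. This is done by a version of the classical argument with the leading coefficient of a polynomial of least degree.

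\begin{lemma}\label{L3}
Under the hypotheses of Lemma~\ref{L2}, let $\pi:M\to N$ be a homomorphism of $(T,C)$-bimodules onto a simple $(T,C)$-bimodule $N$. Then there is $a\in C$ of finite rank on $N$ with $Na\ne0$.
\end{lemma}

\begin{proof}
List the words in $x_1,\dots,x_r$ as $w_0=1,w_1,w_2,\ldots$ in order of non-decreasing length. Put $U_q=w_0C+\dots+w_qC$ and $U_{-1}=0$. By \eqref{E1} we have $cw_q-w_qc\in U_{q-1}$ for all $c\in C$, so every $U_q$ is a $C$-bimodule.

Let $H$ be the set of all $h\in D$ such that $\pi(Mh)$ is contained in a finitely generated $T$-submodule of $N$. It is an additive group. It is also a $C$-bimodule, because $\pi(Mch)\subseteq\pi(Mh)$ and $\pi(Mhc)=\pi(Mh)c$ for $c\in C$. If $Mf\subseteq TF$ with $F$ finite, then $\pi(Mfg)\subseteq T\pi(Fg)$ for every $g\in D$, so $fD\subseteq H$. Moreover, $\pi(MfD)=\pi(M)\ne0$. Hence there is a least $q\ge0$ for which some $h\in H\cap U_q$ satisfies $\pi(Mh)\ne0$. Write
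$$
h=w_qa+h',\qquad a\in C,\quad h'\in U_{q-1}.
$$
If $Na=0$, then $\pi(mh)=\pi(mw_q)a+\pi(mh')=\pi(mh')$ for all $m\in M$. This gives $h'\in H$ and $\pi(Mh')\ne0$, contrary to the choice of $q$. Thus $Na\ne0$.

For $c\in C$, both $hca$ and $ach$ are congruent to $w_qaca$ modulo $U_{q-1}$. So $hca-ach\in H\cap U_{q-1}$, and the minimality of $q$ yields
$$
\pi(mh)ca=\pi(mach)\in\pi(Mh)\qquad\text{for all } m\in M.
$$
Finally, $\pi(Mh)C$ is a non-zero subbimodule of $N$, so it equals $N$. Therefore $Na=\pi(Mh)Ca\subseteq\pi(Mh)$. Since $h\in H$, the element $a$ has finite rank on $N$.
\end{proof}

Together, the last two lemmas give the closure property we need.

\begin{theorem}\label{T3}
Let $D$ be an almost centralizing extension of $C$ with generators $x_1,\dots,x_r$, and let $A$ be an ideal of $C$ with $[x_i,A]\subseteq A$ for all $i$. If $A\in\K$, then $AD\in\K$. In particular, if $A\in\K$, then $A[X;\delta]\in\K$ for every derivation $\delta$ of $A$.
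\end{theorem}

\begin{proof}
Since $x_iA+A=Ax_i+A$, the set $B=AD=DA$ is an ideal of $D$. Suppose that $B\notin\K$. Then there are a simple $(T,B)$-bimodule $M$ and an element $f\in B$ of finite rank on $M$ with $Mf\ne0$. By Remark~\ref{R2}(a), $M$ is a simple $(T,D)$-bimodule, and $M=MB=MDA=MA$.

By Lemma~\ref{L2} and Remark~\ref{R1}, the $(T,C)$-bimodule $M$ has a simple image $N$. We have $NA=N$, so $N$ is a simple $(T,A)$-bimodule by Remark~\ref{R2}(b). Lemma~\ref{L3} provides $a\in C$ of finite rank on $N$ with $NAa=Na\ne0$. Choose $b\in A$ with $Nba\ne0$. As $Nba\subseteq Na$, the element $ba\in A$ has finite rank on $N$. Hence $A\notin\K$.

For the last assertion, extend $\delta$ to $C=A^{\#}$ by $\delta(1)=0$ and take $D=C[X;\delta]$. Then $AD=A[X;\delta]$.
\end{proof}

Theorem~\ref{T3} also applies when a finite-dimensional Lie algebra $L$ acts by derivations on an algebra $A$ over a field $K$: take $C=K\oplus A$ and $D=C\#U(L)$. So Theorem~\ref{T1} remains true, with the same proof, if some of the steps $A\mapsto A[X;\delta]$ are replaced by smash products $A\mapsto A\#U(L)$.

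\medskip
{\bf Proof of Theorem~\ref{T1}.}
We have $R\in\K$ by Lemma~\ref{L1}(a). Applying Theorem~\ref{T3} $n$ times we get $A\in\K$, and the first assertion follows from Lemma~\ref{L1}(b).

Now let $a$ be a non-zero element of a homomorphic image of $A$, and let $I$ be the ideal it generates. If $a^2=a$, then $a\in I^2$. If $a$ lies in a simple subring $S$, then $I\cap S=S$, and so $a\in S=S^2\subseteq I^2$. In both cases $I=I^2$, which contradicts the first assertion. \qed

\medskip
{\bf Proof of Theorem~\ref{T2}.}
(a) We adapt the degree reduction used for ordinary polynomial rings in \cite{PS}, and then apply the theorem of \cite{PS} to a ring of constants.

Suppose that $R[X;\delta]$ maps onto a non-zero ring with identity. Then there is a homomorphism $\varphi$ of $R[X;\delta]$ onto a simple ring $S$ with identity. Choose $b$ with $\varphi(b)=1$. The map $g\mapsto\varphi(bg)=\varphi(gb)$ is a homomorphism $R^{\#}[X;\delta]\to S$ extending $\varphi$. Let $x$ be the image of $X$, and from now on write $R$ for the nil ring $\varphi(R)$. Then $[x,R]\subseteq R$ and $S=\sum_{i\ge0} x^iR=\sum_{i\ge0} Rx^i$. Put $S_j=R+xR+\dots+x^jR$ and $S_{-1}=0$. Each $S_j$ is an $R$-bimodule with $[x,S_j]\subseteq S_j$.

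Write $1=\sum_{i=0}^mx^ia_i$ with $a_i\in R$. Since $a_0$ is nilpotent, we have $m\ge1$ and
\begin{equation}\label{E3}
1=\sum_{i=1}^m x^ib_i,\qquad\text{where } b_i=a_i(1-a_0)^{-1}\in R.
\end{equation}
So $x$ has a right inverse. By symmetry it has a left inverse, and thus it is invertible.

Multiplying \eqref{E3} on the right by a non-zero element of $R$ gives a relation $\sum x^ir_i=0$ with $r_i\in R$ not all zero. Hence there is a least $n\ge1$ for which
$$
I=\{r\in R: x^nr\in S_{n-1}\}
$$
is non-zero. By minimality, every element of $S_{n-1}$ has a unique expression $\sum_{i<n}x^ic_i$ with $c_i\in R$. Since $[x^n,R]\subseteq S_{n-1}$, the set $I$ is an ideal of $R$. Since $x^n[x,r]=[x,x^nr]$, we have $[x,I]\subseteq I$. So $SI$ is a non-zero ideal of $S$. It follows that $S=SI=SI^m$, and hence $1\in\sum_{j=0}^kx^jI^m$ for some $k$.

By \eqref{E3}, $x^jI^m\subseteq\sum_{i=1}^mx^{j+i}I^m$ for every $j\ge 0$. Using this successively for $j=0,1,\dots,k-1$ we get $1\in\sum_{j=k}^{k+m-1}x^jI^m$, that is,
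$$
x^{-k}\in\sum_{j=0}^{m-1}x^jI^m.
$$
For $j\ge n$ we have $x^jRI\subseteq x^{j-n}S_{n-1}$, so $S_jI\subseteq S_{j-1}$. Also $S_{n-1}I\subseteq S_{n-1}$. Starting from $x^jI\subseteq S_j$ and multiplying by $I$ another $m-1$ times, we find that $x^jI^m\subseteq S_{n-1}$ for all $j<m$. Consequently,
$$
x^{-k}=\sum_{i<n}x^ic_i\qquad\text{for some } c_i\in R.
$$
Taking the commutator with $x$ gives $\sum_{i<n}x^i[x,c_i]=0$. By uniqueness, all $c_i$ belong to the nil ring $R_0=\{r\in R:[x,r]=0\}$. Evaluation at $x$ is a homomorphism from the ordinary polynomial ring $R_0[t]$ to $S$, and its image contains $\sum_{i<n} c_ix^{k+i}=1$. This is impossible, since $R_0[t]$ is Brown--McCoy radical by \cite{PS}.

(b) Put $C=\mathbb{F}_p\oplus R$, $D=C[X;\delta]$ and $B=R[X;\delta]$. Suppose that $P$ is an ideal of $B$ and that $b\in B$ is a non-zero idempotent modulo $P$. Then $P'=\{g\in D: BgB\subseteq P\}$ is an ideal of $D$ which contains $P$. It does not contain $b$, as $b^3\notin P$. So the image $e$ of $b$ in $\bar D=D/P'$ is a non-zero idempotent. Let $x$, $\bar R$ and $\bar C$ be the images of $X$, $R$ and $C$, and write $e=\sum_{i=0}^mx^ia_i$ with $a_i\in\bar R$.

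Let $q>m$ be a power of $p$. In characteristic $p$ we have $\operatorname{ad}(x^q)=(\operatorname{ad}x)^q$, so $[x^q,\bar R]\subseteq\bar R$ and
$$
g=[e,x^q]=\sum_{i=0}^mx^i[a_i,x^q]\in\sum_{i=0}^mx^i\bar R.
$$
Left multiplication by $u=ex^qe$ is an endomorphism of the right $C$-module $V=e\bar D=\sum_{i\ge0} ex^i\bar C$. Letting $t$ act as this endomorphism, we make $V$ a right module over the ordinary polynomial ring $C[t]$. For every $j\ge0$,
$$
ex^{q+j}=u(ex^j)+egx^j\qquad\text{and}\qquad egx^j\in\sum_{i=0}^{m+j}ex^i\bar R.
$$
As $m+j<q+j$, induction on $j$ shows that $e,ex,\dots,ex^{q-1}$ generate $V$ over $C[t]$. On the other hand, $e$ lies in the ideal $\bar D\bar R$ of $\bar D$, so $V=e(e\bar D)\subseteq e\bar D\bar R=VR$.

By Krempa's theorem \cite{K}, $R[t]$ is Jacobson radical if and only if all the rings $M_k(R)$ are nil. Hence the ideal $R[t]$ lies in the Jacobson radical of $C[t]$. Nakayama's lemma now gives $V=0$, which contradicts $0\ne e\in V$. \qed

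\begin{thebibliography}{99}

\bibitem{A} S.~A. Amitsur, \emph{Algebras over infinite fields}, Proc. Amer. Math. Soc. \textbf{7} (1956), 35--48.

\bibitem{BFP} K.~I. Beidar, Y.~Fong and E.~R. Puczy\l owski, \emph{Polynomial rings over nil rings cannot be homomorphically mapped onto rings with nonzero idempotents}, J. Algebra \textbf{238} (2001), 389--399.

\bibitem{C} M.~Chebotar, \emph{On differential polynomial rings over locally nilpotent rings}, Israel J. Math. \textbf{227} (2018), 233--238.

\bibitem{CK} M.~Chebotar and W.-F. Ke, \emph{On differential polynomial rings over nil algebras}, Rev. Mat. Iberoam. \textbf{36} (2020), 1279--1288.

\bibitem{CHW} F.~Y. Chen, H.~Hagan and A.~Wang, \emph{Differential polynomial rings in several variables over locally nilpotent rings}, Internat. J. Algebra Comput. \textbf{30} (2020), 117--123.

\bibitem{GW} B.~J. Gardner and R.~Wiegandt, \emph{Radical Theory of Rings}, Marcel Dekker, New York, 2004.

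\bibitem{GSZ} B.~Greenfeld, A.~Smoktunowicz and M.~Ziembowski, \emph{Five solved problems on radicals of Ore extensions}, Publ. Mat. \textbf{63} (2019), 423--444; arXiv:1702.08103.

\bibitem{JS} S.~Jin and J.~Shin, \emph{Iterated differential polynomial rings over locally nilpotent rings}, arXiv:2007.07446.

\bibitem{K} J.~Krempa, \emph{Logical connections between some open problems concerning nil rings}, Fund. Math. \textbf{76} (1972), 121--130.

\bibitem{MR} J.~C. McConnell and J.~C. Robson, \emph{Noncommutative Noetherian Rings}, Graduate Studies in Mathematics 30, Amer. Math. Soc., Providence, RI, 2001.

\bibitem{P} E.~C. Posner, \emph{Differentiably simple rings}, Proc. Amer. Math. Soc. \textbf{11} (1960), 337--343.

\bibitem{PS} E.~R. Puczy\l owski and A.~Smoktunowicz, \emph{On maximal ideals and the Brown--McCoy radical of polynomial rings}, Comm. Algebra \textbf{26} (1998), 2473--2482.

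\bibitem{S} A.~Smoktunowicz, \emph{A simple nil ring exists}, Comm. Algebra \textbf{30} (2002), 27--59.

\bibitem{SZ} A.~Smoktunowicz and M.~Ziembowski, \emph{Differential polynomial rings over locally nilpotent rings need not be Jacobson radical}, J. Algebra \textbf{412} (2014), 207--217.

\end{thebibliography}

\end{document}
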